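# Density-Based Clustering Is Harder Than Density Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study estimation of the density cluster tree in high dimension. In fixed dimension, Wang, Lu and Rinaldo (2019) showed that this problem has the same minimax rates as density estimation in the sup norm. We show that the two problems separate as the dimension $d$ grows. We consider densities on $[0,1]^d$ with a dimension-free bound on their derivatives of all orders. Such a density can be estimated in the sup norm with polynomially many observations and in polynomial time, and the same observations determine its cluster tree to any fixed accuracy. We prove that computing the tree is nevertheless complete for polynomial space. Unless $\mathrm{BPP}=\mathrm{PSPACE}$, no efficient procedure can tell a unimodal density from one with two balanced clusters divided by an almost empty valley. Nor can it assign the observations to two such clusters appreciably better than a coin toss, even when it is given the density. Hardness persists for quadratic densities, whereas additive densities are tractable. Grid search is optimal up to a constant in the exponent under Gap-ETH, and for linkage algorithms we prove an unconditional lower bound of $\exp(d^c)$. The main tool is a universality theorem: the components of any graph described by a circuit are exactly the clusters of a polynomial density of bounded degree.

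## 1 Introduction

Clustering is among the most widely used tools of data analysis, and the density-based framework of Hartigan (1981) is one of the few that gives it a well-defined population target. The clusters of a density $p$ are the connected components of its upper level sets. As the level varies they form a hierarchy, the *cluster tree*, which is to be estimated from an i.i.d. sample. Algorithms such as DBSCAN (Ester et al., 1996) and robust single linkage (Chaudhuri et al., 2014) share a plan: estimate the density, then connect the points where the estimate is high.

Existing theory locates the difficulty in the first step. A sup-norm error of $\varepsilon$ in the density moves the tree by at most $\varepsilon$ (Eldridge et al., 2015). Wang et al. (2019) proved a converse. For $\alpha$-Hölder densities, the minimax rate for the tree is, up to logarithms, the rate $n^{-\alpha/(2\alpha+d)}$ of density estimation. They also met a computational obstacle. Their efficient estimator needs extra geometric conditions when $\alpha>1$, and the estimator that needs none searches a fine grid. This leaves a basic question: once the density has been estimated, is clustering easy?

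The question matters most in high dimension. There, density estimation requires structural assumptions, and one hopes that an assumption which lifts the curse of dimensionality for the density also lifts it for the clusters. In this paper we show that this hope fails. We work with a nonparametric class of smooth densities for which sup-norm estimation is polynomial in $d$, and prove the following.

- Polynomially many observations suffice to recover the clusters (Proposition 1). An efficient algorithm for doing so exists if and only if $\mathrm{BPP}=\mathrm{PSPACE}$ (Theorem 2).
- The gap is as large as it can be. For densities with two well-separated clusters, an exponential-time estimator labels every point of the clusters correctly. Unless $\mathrm{BPP}=\mathrm{PSPACE}$, no efficient estimator guarantees an error rate of $1/2-\eta$.
- Linkage algorithms fail unconditionally (Corollary 1), and the time complexity is $\exp(\Theta(d))$ under Gap-ETH (Theorem 3).
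- The boundary lies between interactions of order one and two. Additive densities can be clustered efficiently (Proposition 2), while quadratic densities are already PSPACE-hard (Theorem 4).

The assumption $\mathrm{BPP}\ne\mathrm{PSPACE}$ is weaker than the assumption that NP has no randomized polynomial-time algorithms. To our knowledge, these are the first statistical–computational gaps for the cluster tree.

### Related work

Consistency and rates for cluster trees were developed by Chaudhuri et al. (2014), Eldridge et al. (2015), Steinwart (2015) and Wang et al. (2019). Balakrishnan et al. (2013) treat data on manifolds, and Kim et al. (2016) construct confidence sets. The lower bounds in this literature are information-theoretic. Computational lower bounds in statistics usually rest on average-case assumptions such as planted clique (Berthet and Rigollet, 2013). Ours rest on worst-case assumptions.

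Exact connectivity of semi-algebraic sets is PSPACE-hard (Reif, 1979) and decidable in PSPACE (Canny, 1988). Gopalan et al. (2009) proved PSPACE-completeness for the solution graphs of Boolean formulas. The closest work on clustering is Majumdar (2026). It proves $\exists\mathbb R$-hardness of exact questions about the level sets of a polynomial, and asks whether approximation and sampling avoid the hardness. An exact hardness result does not by itself constrain statistical procedures, which are only asked to find well-separated clusters.

Our construction builds on the proofs of the Reconfiguration Inapproximability Hypothesis by Hirahara and Ohsaka (2024) and Guruswami et al. (2023). From them we take three ideas: representing a walk in a graph by encoded edges, checking the encodings with proofs of proximity, and using a selector that exempts one copy of the state while it is rewritten. Their theorems control the barrier between two given assignments and allow arbitrarily many other local optima. We control every level set, so that there are no spurious clusters at all, and we give the clusters prescribed probabilities.

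### Organization of the paper

Section 2 gives the definitions, and Section 3 shows that the statistical problem is easy. Section 4 contains the universality theorem and the main lower bounds. Section 5 treats quadratic and additive densities, and Section 6 discusses the scope of the results. All proofs are in the appendices.

### Notation

The sample $X_1,\dots,X_n$ is i.i.d. from a distribution $P$ with density $p$ on $[0,1]^d$. For a multi-index $s$, $D^s$ is the corresponding partial derivative and $|s|=\sum_i s_i$. For a polynomial $f$, we write $|f|_1$ for the sum of the absolute values of its coefficients. For $a,a'\in[0,1]^N$, we set $\rho(a,a')=N^{-1}\sum_i|a_i-a_i'|$.

## 2 Cluster Tree Estimation

The *clusters* of $p$ at level $\lambda$ are the components of $\{p\ge\lambda\}$. The *merge height* $m_p(x,y)$ is the supremum of the levels at which $x$ and $y$ share a cluster. A cluster tree estimator returns a family of subsets of the sample, any two of which are disjoint or nested. We use the accuracy criterion of Wang et al. (2019).

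**Definition 1.** Let $A,A'$ be connected sets, $\lambda=\inf_{A\cup A'}p$ and $0<\delta<\lambda$. The sets are *$\delta$-separated* if they lie in different components of $\{p>\lambda-\delta\}$. An estimator is *$(\delta,\gamma)$-accurate* if the following holds with probability at least $1-\gamma$: whenever $A$ and $A'$ are $\delta$-separated and both contain observations, the smallest estimated clusters containing the observations in $A$ and in $A'$ are disjoint.

Our class of densities is
$$
\mathcal S_d(L)=\Big\{\text{densities } p\in C^\infty([0,1]^d):\ \sum_{s\in\mathbb N^d}\|D^sp\|_\infty\le L\Big\}.
$$
Classes of this kind are known to be tractable for approximation (Vybíral, 2014). Every $p\in\mathcal S_d(L)$ is $L$-Lipschitz in the $\ell_\infty$ norm. It also satisfies the Hölder condition of every order with constant $2L$. Our lower bounds therefore apply to all Hölder classes on the cube.

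The constant $L$ and the accuracy parameters are fixed, and $d$ grows. A possibly randomized estimator is *efficient* if it runs in time polynomial in $n$ and $d$ and, for some constant $C$, meets its guarantee with probability at least $3/4$ whenever $n\ge(d+1)^C$. It reads the binary digits of the observations as it needs them.

We will prove hardness for the simplest possible trees.

**Definition 2.** A density is *unimodal* if all its upper level sets are connected. For $0<\eta\le1/10$, it is *$\eta$-bimodal* if:

1. for every $\lambda\in[\eta,\max p]$ it has exactly two clusters at level $\lambda$, each containing a global maximizer;
2. each of its two clusters $A,A'$ at level $1-\eta$ has probability at least $(1-\eta)/2$.

In the bimodal case $A$ and $A'$ are $(1-2\eta)$-separated. The *error* of a labelling of the sample by two labels is the fraction of the observations in $A\cup A'$ that it misclassifies, minimized over the two ways of matching labels to clusters.

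## 3 The Plug-in Algorithm

Let $P_s$ be the tensor-product Legendre polynomials on $[0,1]^d$, normalized so that $\|P_s\|_\infty=1$. Put $w_s=\prod_i(2s_i+1)$.

> **Algorithm 1** (plug-in estimator).
> **Input:** the sample, $L$ and $\varepsilon\in(0,1)$.
> 1. Set $K=\lceil\log_2(L/\varepsilon)\rceil$ and $\hat p=\sum_{|s|\le K}w_s\big(n^{-1}\sum_iP_s(X_i)\big)P_s$.
> 2. Take the coarsest dyadic grid with mesh $h\le\varepsilon/L$. Join grid points at $\ell_\infty$ distance $h$, and round each observation down to the grid.
> 3. For each $\lambda\in\varepsilon\mathbb Z$, group the observations by the components of the subgraph induced by $\{\hat p\ge\lambda\}$.
>
> **Output:** the resulting hierarchy, with merge heights $\hat m$.

**Proposition 1.** *Let $p\in\mathcal S_d(L)$ and $n\ge8\varepsilon^{-2}(3d+3)^{2K}\log\big(2(d+1)^K/\gamma\big)$. With probability at least $1-\gamma$,*
$$
\|\hat p-p\|_\infty\le\varepsilon\qquad\text{and}\qquad\max_{i,j}|\hat m(X_i,X_j)-m_p(X_i,X_j)|\le3\varepsilon .
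$$
*In particular, Algorithm 1 is $(\delta,\gamma)$-accurate for every $\delta>6\varepsilon$. For fixed $L$ and $\varepsilon$, Step 1 takes polynomial time. The whole algorithm can be run in time $e^{O(d)}\mathrm{poly}(n)$, or alternatively in space $\mathrm{poly}(n,d)$.*

Thus density estimation is efficient on $\mathcal S_d(L)$, and clustering needs no more data than density estimation does. The only expensive step is the search for connected components.

## 4 Hardness of Clustering for Smooth Densities

### 4.1 Universality of cluster trees

A *succinct graph* is an undirected graph on $\{0,1\}^\ell$ whose adjacency relation is given by a Boolean circuit. It may be exponentially larger than its description.

**Theorem 1.** *Fix $k\ge1$ and $0<\eta\le1/10$. There are constants $K,L$, and disjoint boxes $R_1,\dots,R_k$ that constrain only the first $k$ coordinates, with the following property. Given a succinct graph $G$ and vertices $s_1,\dots,s_k$, one can construct in polynomial time a polynomial density $p\in\mathcal S_d(L)$, of degree at most $K$ and with $p\le1+\eta$, such that:*

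1. *For every $\lambda\in[\eta,\max p]$, the clusters at level $\lambda$ correspond bijectively to the components of $G$, compatibly with inclusion. Each contains a global maximizer. If $G$ is connected, then $p$ is unimodal.*
2. *On $R_j$ we have $p\ge1-\eta$, and $|P(R_j)-1/k|\le\eta/k$. The box $R_j$ lies in the cluster that corresponds to the component of $s_j$.*
3. *Every polygonal path from $R_i$ to $R_j$ inside $\{p\ge\eta\}$ has at least $\mathrm{dist}_G(s_i,s_j)/(k+2)$ segments.*

The density is a decreasing function of a penalty built around
$$
(1-z)\,\tau(\xi)+z\,\tau(\xi')+z(1-z)\,C(\xi,\xi').
$$
Here $\xi$ and $\xi'$ are two registers, each meant to hold an encoded edge of $G$. The term $\tau$ dominates the distance to a valid encoding, and $C$ checks that the two edges share an endpoint.

At $z=0$ the second register can be rewritten freely. Moving $z$ to $1$ hands control to it, and this is cheap only if the two edges meet. The main observation is that the same move also corrects errors. If the second register holds the valid encoding nearest to the first, the penalty decreases monotonically to zero as $z$ moves to $1$. This is why there are no spurious modes.

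### 4.2 The main lower bound

**Theorem 2.** *Fix $0<\eta\le1/10$ and let $L$ be large enough in terms of $\eta$. Consider the following tasks for $p\in\mathcal S_d(L)$.*

1. *Decide whether $p$ is unimodal or $\eta$-bimodal, given that it is one of the two.*
2. *Given that $p$ is $\eta$-bimodal, return a $(1-2\eta,1/4)$-accurate tree.*
3. *Given that $p$ is $\eta$-bimodal, label the sample with error at most $1/2-\eta$.*

*Algorithm 1 solves all three tasks with polynomially many observations, the third with error zero. Each task has an efficient solution if and only if $\mathrm{BPP}=\mathrm{PSPACE}$. The "only if" part holds even when $p$ is a polynomial of bounded degree with $p\le1+\eta$, and even when the estimator is given its coefficients.*

The parameters leave essentially no room. The density takes values in $[0,1+\eta]$, so a separation of $1-2\eta$ is almost its entire range. The two clusters hold almost all of the probability. An error close to $1/2$ is achieved by tossing coins.

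### 4.3 Linkage algorithms

Wang et al. (2019) suspected that single-linkage-type algorithms cannot exploit higher smoothness. We obtain a high-dimensional counterpart of this statement without any complexity assumption.

A *linkage estimator* builds a graph with straight edges whose vertices are the observations and any auxiliary points of the cube. It gives each edge a height that exceeds the minimum of $p$ on that edge by at most $1/4$. It merges two points at level $\lambda$ when they are joined by edges of height at least $\lambda$. Given an accurate density estimate, this covers generalized single linkage (Stuetzle and Nugent, 2010) and the DBSCAN hierarchy with a small radius. The auxiliary points may be chosen with full knowledge of $p$.

**Corollary 1.** *There are $L,c>0$ such that, for all large $d$, some unimodal $p\in\mathcal S_d(L)$ has the following property. There are two boxes, each of probability at least $0.45$, such that every linkage estimator with fewer than $\exp(d^c)$ vertices underestimates the merge height by more than $1/2$ for every pair of observations with one point in each box.*

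### 4.4 Optimality of grid search

Gap-ETH (Dinur, 2016; Manurangsi and Raghavendra, 2017) asserts that there are $\varepsilon_0,c_0>0$ with the following property. No randomized algorithm running in time $O(2^{c_0N})$ distinguishes satisfiable 3-CNF formulas, with $N$ variables and $O(N)$ clauses, from those in which every assignment violates at least a fraction $\varepsilon_0$ of the clauses.

**Theorem 3.** *Assume Gap-ETH. There are $L,\delta,c>0$ such that no estimator running in time $O(2^{cd})$ is $(\delta,1/4)$-accurate on $\mathcal S_d(L)$ for all large $d$. This holds for any efficiently computable sample size $n(d)\ge d$.*

Together with Proposition 1, this determines the trade-off. Without computational constraints, $\mathrm{poly}(d)$ observations suffice. If the running time must be polynomial in the sample size, $\exp(\Theta(d))$ observations are necessary and sufficient.

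## 5 Densities with Low-Order Interactions

A classical remedy for the curse of dimensionality is to allow only interactions of low order (Stone, 1994). For clustering, this remedy already fails at order two.

**Theorem 4.** *There is an absolute constant $\delta>0$ with the following property. An efficient $(\delta,1/4)$-accurate estimator for the quadratic densities $p\in\mathcal S_d(12)$ with $1/2\le p\le3/2$ exists if and only if $\mathrm{BPP}=\mathrm{PSPACE}$. This remains true if the estimator is given the coefficients of $p$.*

These densities have $O(d^2)$ parameters, which can be estimated from the first two sample moments. At order one the problem is tractable.

**Proposition 2.** *Suppose that $p\in\mathcal S_d(L)$ is additive, that is, $p(x)=\sum_if_i(x_i)$. Delete from $\hat p$ all terms that involve more than one variable. Then the guarantees of Proposition 1 continue to hold, and the output of Algorithm 1 can be computed in time polynomial in $n$, $d$ and $L/\varepsilon$.*

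## 6 Discussion

Our results show that, in high dimension, a uniformly accurate density estimate does not make its clusters accessible. Connectivity is a separate obstacle, and it remains when the density is known exactly.

### 6.1 Comparison with other notions of consistency

A merge distortion (Eldridge et al., 2015) below $\delta/2$ implies $\delta$-accuracy, by the argument in Appendix B. Theorems 2–4 therefore apply to that metric.

They are also not an artifact of thin clusters or narrow valleys. If $p\in\mathcal S_d(L)$ is $\eta$-bimodal, then $p\le2\eta$ within distance $\eta/L$ of the separator $\{p<\eta\}$, and $p\ge1-2\eta$ within the same distance of the two clusters. The clusters are thus $(\epsilon,\sigma)$-separated in the sense of Chaudhuri et al. (2014), with $\epsilon=1-3\eta$ and $\sigma=\eta/L$. Theorem 2 applies to their criterion too, with parameters that do not depend on $d$.

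### 6.2 Limitations

The results are worst-case statements about growing dimension. They do not limit what can be done for fixed $d$. We have not optimized the constants, and the degree in Theorem 2 grows rapidly as $\eta\to0$.

In our examples, the passages that decide connectivity are wide but carry little probability. Hartigan's definition counts such passages, and our lower bounds do not cover definitions that discount them, such as those based on conductance. It remains open how much of the cluster tree can be retained by a definition that is tractable in high dimension.

## Appendix A. Preliminaries

Deciding the truth of a quantified Boolean formula (QBF) is PSPACE-complete. We use two further published facts.

**Fact 1 (codes).** For each $\ell$ one can construct in polynomial time an injective linear map $E:\{0,1\}^\ell\to\{0,1\}^N$ such that $\rho(E(x),E(y))\ge1/4$ for $x\ne y$. A Reed–Solomon code concatenated with a Hadamard code has this property.

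**Fact 2 (assignment testers;** Dinur, 2007, Section 9; see also Ben-Sasson et al., 2006, and Dinur and Reingold, 2006**).** There are an absolute rational constant $\kappa>0$ and a polynomial-time algorithm that does the following. Given a circuit with a nonempty set $S$ of satisfying inputs, it returns a 3-CNF formula in the input bits $a$ and auxiliary bits $\pi$ such that:

- every $a\in S$ extends to a satisfying assignment;
- every $(a,\pi)$ violates at least a fraction $\kappa\,\rho(a,S)$ of the clauses.

Dinur's statement uses binary constraints over a fixed alphabet. Encoding letters by bits and writing each constraint as boundedly many 3-clauses changes $\kappa$ by a constant factor.

The next lemma is a standard clocked configuration graph, as in Gopalan et al. (2009).

**Lemma 1.** *Given QBFs $\phi_1,\dots,\phi_k$, or parities of QBFs, one can construct in polynomial time a succinct graph with exactly two components, vertices $t_0,t_1$ in different components, and vertices $s_1,\dots,s_k$, such that $s_j$ is in the component of $t_1$ if and only if $\phi_j$ is true.*

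*Proof.* Fix a polynomial-space machine that evaluates $\phi_j$ on input $j$, and an exponential bound $T$ on its running time. Reserve two strings $t_0,t_1$, and read every other string as a configuration together with a counter in $\{0,\dots,T\}$.

Define a successor map as follows. If the counter is below $T$, increment it and perform one step, leaving the configuration unchanged if no step is possible. If the counter equals $T$, go to $t_1$ when the configuration is accepting and to $t_0$ otherwise. Malformed strings go to $t_0$, and $t_0,t_1$ are fixed.

Join each string to its successor. Every trajectory ends at $t_0$ or $t_1$, and adjacent strings have the same endpoint. Let $s_j$ be the initial configuration on input $j$, with counter zero. ∎

**Lemma 2.** *Let $x,y,x'$ be observations. Suppose that $y$ and one of $x,x'$ lie in a connected set that is $\delta$-separated from a connected set containing the other. Then any tree satisfying the condition of Definition 1 reveals which of $x,x'$ belongs with $y$.*

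*Proof.* If it is $x$, some estimated cluster contains $x,y$ but not $x'$. If it is $x'$, some estimated cluster contains $y,x'$ but not $x$. Two such clusters would be neither disjoint nor nested, so they cannot both occur. ∎

We also record three elementary points.

- A polynomial of degree at most $K$ satisfies
$$
\sum_s\|D^sf\|_\infty\le2^KK!\,|f|_1\qquad\text{on }[0,1]^d.\tag{1}
$$
Indeed, a monomial $x^t$ contributes at most $\prod_i(t_i+1)!\le2^KK!$.
- The norm $|\cdot|_1$ is submultiplicative, and polynomials of bounded degree can be multiplied and integrated exactly in polynomial time.
- All densities constructed below are explicit polynomials bounded by $3/2$. Rejection sampling produces their observations to any required number of digits, with exponentially small error in total variation. A reduction can therefore simulate the sample. We ignore this error below.

## Appendix B. Proofs from Section 3

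**Proof of Proposition 1.**

*Step 1: the density.* The Legendre coefficients of $p$ are $c_s=w_s\,\mathbb EP_s(X_1)$. In one variable, Rodrigues' formula and integration by parts give
$$
(2j+1)\Big|\int_0^1fP_j\Big|=\frac{2j+1}{j!}\Big|\int_0^1f^{(j)}(x)\,(x-x^2)^j\,dx\Big|\le\frac{j!}{(2j)!}\|f^{(j)}\|_\infty\le2^{-j}\|f^{(j)}\|_\infty .
$$
Applying this in each variable yields $|c_s|\le2^{-|s|}\|D^sp\|_\infty$. So the expansion converges uniformly to $p$, and its terms with $|s|>K$ contribute at most $L2^{-K-1}\le\varepsilon/2$.

There are at most $(d+1)^K$ other terms, and each has $w_s\le3^K$. By Hoeffding's inequality and a union bound, with probability at least $1-\gamma$ their total estimation error is at most
$$
(3d+3)^K\sqrt{2\log\big(2(d+1)^K/\gamma\big)/n}\le\varepsilon/2 .
$$

*Step 2: the tree.* Rounding changes $p$ by at most $Lh\le\varepsilon$, and it maps connected sets to connected subgraphs. A connected set on which $p\ge\lambda$ thus gives a connected subgraph on which $\hat p\ge\lambda-2\varepsilon$.

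Conversely, a grid path on which $\hat p\ge\lambda$ gives a polygonal path on which $p\ge\lambda-2\varepsilon$. This includes the segments joining observations to their roundings. Restricting the levels to $\varepsilon\mathbb Z$ costs another $\varepsilon$, so $|\hat m-m_p|\le3\varepsilon$.

Let $A,A'$ be $\delta$-separated, with $\lambda=\inf_{A\cup A'}p$. Two observations in the same set have $\hat m\ge\lambda-3\varepsilon$. Two observations in different sets have $\hat m\le\lambda-\delta+3\varepsilon<\lambda-3\varepsilon$. This proves accuracy.

*Step 3: the cost.* The grid has $e^{O(d)}$ vertices and edges. Vertex weights and adjacency are computable in polynomial time, so connectivity can also be decided in polynomial space (Savitch, 1970). ∎

## Appendix C. Proofs from Section 4

### C.1 The penalty function

For $u\in[0,1]^k$, let $F_j$ be the face on which $u_j=0$ and $u_i=1$ for all $i>j$. All other coordinates are free on $F_j$.

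**Lemma 3.** *Given a succinct graph $G$ and vertices $s_1,\dots,s_k$, one can construct in polynomial time a polynomial $H\ge0$ on a cube whose first $k$ coordinates are $u$. Its degree is at most $k+5$, and $|H|_1\le M$ for a constant $M\ge1$ depending only on $k$. With $\theta=2^{-k-8}$, there is a locally constant map $\Lambda$ from $\{H<\theta\}$ to the set of components of $G$, and:*

- (a) *every point is joined to $\{H=0\}$ by a path along which $H$ does not increase;*
- (b) *$\Lambda$ induces a bijection between the components of $\{H=0\}$ and those of $G$;*
- (c) *on $F_j$ we have $H=0$, and $\Lambda$ is the component of $s_j$.*

*Proof.*

*Step 1: construction.* Call an ordered pair $e=(x,y)$ an *edge* if $x$ and $y$ are equal or adjacent. Write $E(e)=(E(x),E(y))\in\{0,1\}^{2N}$, and let $S$ be the set of encoded edges. Distinct elements of $S$ are at $\rho$-distance at least $1/8$. Since $E$ is linear, $S$ is recognized by a circuit of polynomial size.

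Apply Fact 2 to this circuit, and let $U$ be the multilinear extension of the fraction of violated clauses. For $\xi=(a,\pi)$ with coordinates in $[0,1]$, set
$$
\tau(\xi)=\kappa^{-1}U(a,\pi)+\frac1N\sum_{i=1}^{2N}a_i(1-a_i).
$$
Round the coordinates of $\xi$ independently to bits with the same means, and let $\tilde a$ be the rounding of $a$. The second term of $\tau$ equals $\mathbb E\rho(a,\tilde a)$, and the first is at least $\mathbb E\rho(\tilde a,S)$. Hence
$$
\tau(\xi)\ge\rho(a,S),\qquad\text{and every }a\in S\text{ has some }\pi\text{ with }\tau(a,\pi)=0.\tag{2}
$$

The variables of $H$ are $u\in[0,1]^k$, two scalars $z,r\in[0,1]$, and two registers $\xi=(a,\pi)$ and $\xi'=(a',\pi')$. Split $a$ into halves $a^1,a^2$, and likewise $a'$. Let $D(v,v')=N^{-1}\sum_i(v_i-v_i')^2$, so that $\rho^2\le D\le\rho$. Define
$$
\begin{aligned}
C&=r\,D(a^1,a'^1)+(1-r)\,D(a^2,a'^2),\\
H_0&=(1-z)\,\tau(\xi)+z\,\tau(\xi')+z(1-z)\,C,\\
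\Delta_j&=z+\rho\big(a,E(s_j,s_j)\big)+\textstyle\sum_{i<j}(1-u_i),\\
H_j&=u_jH_{j-1}+u_j(1-u_j)\,\Delta_j\qquad(j=1,\dots,k),
\end{aligned}
$$
and put $H=H_k$. Each $\Delta_j$ is affine on the cube, because $E(s_j,s_j)$ is Boolean. The degree bound is immediate. The bound on $|H|_1$ holds because $U$, $D$, $\rho$ and the second term of $\tau$ are averages of terms of bounded norm. Clearly $H\ge0$, and $H=0$ on every $F_j$.

*Step 2: descent.* A concave function on an interval is non-increasing from any given point towards at least one endpoint. Since $H$ is concave in $u_k$, we can move $u_k$ to $0$ or $1$ without increasing $H$. In the first case we have reached $F_k$. In the second case $H=H_{k-1}$, and we repeat with $u_{k-1}$. Eventually we reach some $F_j$, or else $u=(1,\dots,1)$ and $H=H_0$.

The function $H_0$ is concave in $z$, so we can move $z$ to an endpoint. By symmetry suppose that $z=0$. Then $H=\tau(\xi)$ does not depend on $\xi'$ or $r$. Move $r$ to $1/2$. Move $\xi'$ to a point with $\tau(\xi')=0$ for which $a'$ is an element of $S$ nearest to $a$. By (2),
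$$
C\le\rho(a,a')\le\tau(\xi).
$$
Now $H=(1-z)\big(\tau(\xi)+zC\big)$, and its derivative in $z$ is $-\tau(\xi)+(1-2z)C\le0$. Moving $z$ to $1$ therefore brings $H$ monotonically to zero. This proves (a).

*Step 3: paths in the zero set.* Call a point a *state with edge $e$* if $u=(1,\dots,1)$, $z=0$, $a=E(e)$ and $\tau(\xi)=0$.

A point with $u=(1,\dots,1)$, $z=1$ and $\tau(\xi')=0$ is joined to a state within $\{H=0\}$: copy $\xi'$ into $\xi$, then move $z$ to $0$. The face $F_j$ is convex and contains a point at which $u_i=1$ for all $i\ne j$, $z=0$, $a=E(s_j,s_j)$ and $\tau(\xi)=0$. At that point $H_{j-1}=\Delta_j=0$, so raising $u_j$ to $1$ leads within $\{H=0\}$ to a state with edge $(s_j,s_j)$. By Step 2, every zero of $H$ is therefore joined to a state within $\{H=0\}$.

Take two states whose edges have the same first vertex or the same second vertex. Starting at the first state, write the register $\xi$ of the second state into $\xi'$, and choose $r\in\{0,1\}$ so that $C=0$. Move $z$ to $1$, copy $\xi'$ into $\xi$, and move $z$ back to $0$. Finally adjust $\xi'$ and $r$. Throughout, $H=0$.

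Using the moves $(x,x)\to(x,y)\to(y,y)$, we see that any two states whose edges lie in the same component of $G$ are joined within $\{H=0\}$.

*Step 4: the barrier.* Cover the cube by the $k+2$ closed boxes
$$
\begin{aligned}
W_j&=\{u_j\le\tfrac12,\ u_i\ge\tfrac12\text{ for all }i>j\}\qquad(j=1,\dots,k),\\
W&=\{\text{all }u_i\ge\tfrac12,\ z\le\tfrac12\},\qquad W'=\{\text{all }u_i\ge\tfrac12,\ z\ge\tfrac12\}.
\end{aligned}
$$
On the part of each box where $H<\theta$, we define a locally constant edge-valued label.

On $W_j$ the label is $(s_j,s_j)$. On $W$ we have $H\ge2^{-k}H_0$, so $H_0<2^{-8}$ and $\rho(a,S)\le\tau(\xi)<2^{-7}$. Hence $a$ has a unique nearest element $E(e)$ in $S$, and $e$ is locally constant. This $e$ is the label. On $W'$ we use $a'$ in the same way.

We claim that labels on overlapping boxes share a vertex.

- On $W\cap W'$ we have $z=1/2$, so $C<2^{-6}$. For one of $i=1,2$ it follows that $\rho(a^i,a'^i)<1/8$. Each of $a^i$ and $a'^i$ is within $2^{-6}$ of the corresponding half of its decoded edge. Those two codewords are at distance less than $1/4$, so they are equal.
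- Suppose that $W_j$ meets $W$, $W'$, or some $W_i$ with $i<j$. There $u_j=1/2$, so $H\ge2^{-(k-j)}\Delta_j/4\ge2^{-k-1}\Delta_j$, and therefore $\Delta_j<2^{-7}$. This is impossible on $W'$ and on $W_i$, where $\Delta_j\ge1/2$. On $W$ it forces the label $(s_j,s_j)$.

Let $\Lambda$ be the component of $G$ that contains the label. It is well defined by the claim. It is locally constant because the cover is finite and closed. Its value at a state is the component of that state's edge. Together with Step 3, this proves (b) and (c). ∎

### C.2 Proof of Theorem 1

Take $H,M,\theta$ from Lemma 3, and choose an integer $m\geq1$ with $(1-\theta/M)^m\le\eta/4$. For an integer $q$, let
$$
\sigma_j(t)=\Pr\big(\mathrm{Bin}(q,t)\ge\lceil q/j\rceil\big).
$$
This is a strictly increasing polynomial bijection of $[0,1]$. Given $\gamma>0$, Chebyshev's inequality shows that for large $q$ we have $\sigma_j\le\gamma$ on $[0,1/j-\gamma]$ for all $j\le k$, and $\sigma_j\ge1-\gamma$ on $[1/j+\gamma,1]$ for $2\le j\le k$.

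Let $\sigma$ be the homeomorphism of the cube that applies $\sigma_j$ to the $j$-th coordinate for $j\le k$ and fixes the other coordinates. Set
$$
g=(1-H\circ\sigma/M)^m,\qquad p=g\Big/\!\int g,\qquad R_j=\{x_j\le1/j-\gamma,\ x_i\ge1/i+\gamma\text{ for }j<i\le k\}.
$$

The volume of $R_j$ is at most $1/k$ and tends to $1/k$ as $\gamma\to0$. The image $\sigma(R_j)$ is within $\ell_\infty$ distance $\gamma$ of $F_j$, so $H\le(k+5)M\gamma$ on it. We can therefore choose $\gamma$, and then $q$, depending only on $k$ and $\eta$, so that
$$
g\ge1-\eta/4\ \text{ on }R_j,\qquad\mathrm{vol}(R_j)\ge(1-\eta/4)/k .
$$
It follows that $1-\eta/2\le\int g\le1$. This gives $p\le1+\eta$ and the numerical bounds in part 2. The degree of $p$ and $|p|_1$ are bounded in terms of $k$ and $\eta$, so (1) gives $p\in\mathcal S_d(L)$.

Every nonempty upper level set of $p$ is $\sigma^{-1}\{H\le t\}$ for some $t\ge0$. If the level is at least $\eta$, then $g>\eta/4$ on this set, so we may take $t<\theta$. By Lemma 3(a), every component of $\{H\le t\}$ contains a zero of $H$. By Lemma 3(b) and the local constancy of $\Lambda$, for $t<\theta$ these components correspond bijectively to those of $G$. If $G$ is connected, then $\{H=0\}$ is connected, and hence so is $\{H\le t\}$ for every $t$. This proves part 1.

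The connected set $\sigma(R_j)$ contains $F_j$ and lies in $\{H<\theta\}$. Lemma 3(c) completes the proof of part 2.

For part 3, note that the preimages under $\sigma$ of the $k+2$ boxes in Step 4 are again boxes. A segment inside $\{p\ge\eta\}$ meets each of them in a closed interval, on which the label is constant. Labels of overlapping intervals share a vertex. The labels seen along one segment therefore form a connected subgraph with at most $k+2$ edges. Consecutive segments share a label, and the label on $R_j$ is $(s_j,s_j)$. So a path of $J$ segments from $R_i$ to $R_j$ gives $\mathrm{dist}_G(s_i,s_j)\le(k+2)J$. ∎

### C.3 Proof of Theorem 2

*Upper bounds.* Run Algorithm 1 with $\varepsilon=1/25$, so that $|\hat m-m_p|\le0.12$ with high probability. This solves task 2. Call an observation $x$ *high* if $\hat m(x,x)\ge3/4$. A high observation has $p(x)\ge0.63$, and in the bimodal case every observation in $A\cup A'$ is high.

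For task 1, answer "bimodal" if two high observations have $\hat m<1/2$. If $p$ is unimodal, any two high observations have $m_p\ge0.63$ and hence $\hat m\ge0.51$. If $p$ is bimodal, observations in $A$ and in $A'$ have $\hat m\le0.22$.

For task 3, fix a high observation $x_0$ and label $y$ according to whether $\hat m(x_0,y)\ge1/2$. The point $x_0$ shares its cluster at level $0.63$ with exactly one of $A,A'$. The same bounds then show that the error is zero.

All of this uses polynomial space. If $\mathrm{BPP}=\mathrm{PSPACE}$, each comparison of a merge height with a level can be made in randomized polynomial time with negligible error, so efficient solutions exist.

It remains to show that an efficient solution of any one task decides QBF in randomized polynomial time. In each case we simulate a sample of a large enough polynomial size.

*Task 1.* Apply Lemma 1 to a formula $\phi$, with start vertex $s$, and add the edge $\{s,t_0\}$. If $\phi$ is true, the graph is connected. Otherwise it has two components, one containing $s$ and the other $t_1$. Apply Theorem 1 with the marked vertices $s,t_1$. The resulting density is unimodal if $\phi$ is true and $\eta$-bimodal if $\phi$ is false.

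*Task 2.* Apply Lemma 1 to $\phi$ and $\neg\phi$, and Theorem 1 to the four vertices $t_0,t_1,s_\phi,s_{\neg\phi}$. The density is $\eta$-bimodal. With probability close to one, each box contains an observation. By Lemma 2, an accurate tree reveals whether the box of $s_\phi$ belongs with that of $t_0$ or that of $t_1$. This decides $\phi$ with probability at least $2/3$.

*Task 3.* Put $J=\lceil8/\eta^2\rceil$, $q=2J+1$ and $k=2^q$. These are constants.

**Claim.** *Given $2J$ QBFs, we can compute in randomized polynomial time a list of at most $J$ vectors that contains the vector of their truth values, except with exponentially small probability.*

To prove the claim, append a true formula, and let $b\in\{0,1\}^q\setminus\{0\}$ be the vector of truth values. By Lemma 1 there is a graph with vertices $s_v$, $v\in\{0,1\}^q$, such that $s_v$ lies in the component of $t_{\langle b,v\rangle}$, where the inner product is taken modulo 2. Apply Theorem 1 with parameter $\eta/4$. Half of the boxes $R_v$ lie in each cluster, so $p$ is $\eta$-bimodal.

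Let $Y_i\in\{\pm1\}$ be the labels returned by the estimator, and set
$$
f(v)=\frac kn\sum_{i:\,X_i\in R_v}Y_i,\qquad\hat f(b')=\frac1k\sum_vf(v)(-1)^{\langle b',v\rangle}.
$$
For large $n$, the following three events hold together with probability at least $0.7$:

- the error is at most $1/2-\eta$;
- each box holds at most $2n/k$ observations;
- at most $\eta n/2$ observations lie outside the boxes.

On these events,
$$
|\hat f(b)|\ge2\eta(1-\eta/2)-\eta/2\ge\eta\qquad\text{and}\qquad\|f\|_\infty\le2 .
$$
List all $b'$ with $|\hat f(b')|\ge\eta$, or return the empty list if $\|f\|_\infty>2$. By Parseval's identity the list has at most $4/\eta^2$ members. Repeat polynomially many times, and keep the vectors that appear in at least half of the lists. At most $J$ vectors remain, and $b$ is among them except with exponentially small probability. Deleting the last coordinate proves the claim.

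We finish with the pruning argument from the theory of bounded queries (Amir et al., 2003). We evaluate any $J$ prenex formulas with the same number of quantifiers, recursively. Substituting both values for the first variable gives $2J$ shorter formulas, whose values determine the original ones. The claim gives at most $J$ candidates for these values. Any $J$ distinct vectors can be told apart by at most $J-1$ coordinates. Evaluate the corresponding shorter formulas recursively, padding by repetition. Their values identify the correct candidate.

There is one recursive call for each quantifier, and quantifier-free formulas are evaluated directly. Hence QBF is in BPP.

Every reduction above knows the coefficients of $p$, which proves the last assertion of the theorem. ∎

### C.4 Proof of Corollary 1

Apply Theorem 1 with $\eta=1/10$ to the path on $\{0,\dots,2^\ell-1\}$, marking its two ends. The dimension is at most $\ell^{C}$ for an absolute constant $C$. Every large $d$ is reached, with $\ell\ge d^{1/(2C)}$, by adding coordinates on which $p$ does not depend.

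The density is unimodal, and points of $R_1$ and $R_2$ have merge height at least $0.9$. Any polygonal path between the two boxes with fewer than $(2^\ell-1)/4$ segments meets $\{p<0.1\}$. A linkage estimator with fewer vertices than this therefore reports a merge height below $0.35$. ∎

### C.5 Proof of Theorem 3

Let $U(w)$ be the multilinear extension of the fraction of violated clauses of a formula with $N$ variables. On $[0,1]^{N+2}$ put
$$
H=z(1-z)\,U(w)+\tfrac{\varepsilon_0}2\,y(1-y),\qquad p=1-H+\textstyle\int H .
$$
By (1), $p\in\mathcal S_{N+2}(L)$ for an absolute constant $L$. For $i,j\in\{0,1\}$, let $B_{ij}$ be the box on which $|z-i|$ and $|y-j|$ are at most $\varepsilon_0/64$. It has probability bounded below by a constant, and $H\le\varepsilon_0/32$ on it. Take $\delta=\varepsilon_0/16$.

Suppose that the formula is satisfiable. Fixing $w$ at a satisfying assignment and $y=0$ joins $B_{00}$ to $B_{10}$ within $\{H=0\}$. Also $H\ge\varepsilon_0/8$ on the hyperplane $y=1/2$. So $B_{00}\cup B_{10}$ lies in a connected set that is $\delta$-separated from $B_{11}$.

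Suppose instead that every assignment violates at least a fraction $\varepsilon_0$ of the clauses. Then $U\ge\varepsilon_0$ everywhere, so $H\ge\varepsilon_0/4$ on the hyperplane $z=1/2$. Meanwhile $B_{10}$ and $B_{11}$ are joined along $z=1$ within $\{H\le\varepsilon_0/8\}$. So $B_{10}\cup B_{11}$ lies in a connected set that is $\delta$-separated from $B_{00}$.

By Lemma 2, an accurate tree distinguishes the two cases. Simulating the sample and running the estimator takes time $2^{O(cd)}$. This contradicts Gap-ETH when $c$ is small. ∎

## Appendix D. Proofs from Section 5

**Proof of Theorem 4.** If $\mathrm{BPP}=\mathrm{PSPACE}$, Proposition 1 gives an efficient estimator. For the converse, let $\phi$ be a QBF. Take $H$ from Lemma 3 for the graph of Lemma 1, with $k=3$ and marked vertices $t_0,s_\phi,t_1$. Write $w$ for the variables of $H$, and put $\varepsilon=\theta/4$. All constants in this proof are absolute.

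*Step 1: reduction to degree two.* We construct a quadratic $Q(w,y)$, affine in $y\in[0,1]^{d'}$ and with $|Q|_1$ bounded, such that
$$
V_0(w):=\min_yQ(w,y)\quad\text{satisfies}\quad\|V_0-H\|_\infty\le\varepsilon .
$$
The polarization identity states that
$$
w_{i_1}\cdots w_{i_j}=\frac{j^j}{2^jj!}\sum_{e\in\{\pm1\}^j}e_1\cdots e_j\,t_e^{\,j},\qquad t_e=\frac1j\sum_{l=1}^je_lw_{i_l}\in[-1,1].
$$
So $H$ is a constant plus a nonnegative combination, of bounded total weight, of functions $\pm t^j$. Here $j\le8$, and $t$ is a linear form with $|t|_1\le1$.

The function $\pm t^j-28t^2$ is concave on $[-1,1]$. Its piecewise linear interpolant, at a large fixed number of equally spaced knots $t_m$, approximates it to any prescribed constant accuracy. That interpolant has the form
$$
\text{affine}(t)+\sum_m\omega_m\min(0,t_m-t),\qquad\omega_m\ge0 .
$$
Each $\min(0,t_m-t)$ equals $\min_{y\in[0,1]}y(t_m-t)$. Introducing a new variable $y$ for each such term, and adding back $28t^2$, gives $Q$.

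*Step 2: making the clusters visible to the sample.* At a typical observation the variables $y$ are far from optimal, so we deepen the three faces. Let
$$
\ell_j=u_j+\sum_{i>j}(1-u_i),
$$
which vanishes exactly on $F_j$. Since $H\le8M\ell_j$, there is a constant $\gamma\in(0,1)$ such that $H<\theta$ on each convex set $\{\ell_j\le\gamma\}$. Add three variables $v_1,v_2,v_3\in[0,1]$, and set
$$
\tilde Q=Q+4|Q|_1\sum_{j=1}^3v_j\Big(\frac{\ell_j}\gamma-1\Big),\qquad V=\min_{y,v}\tilde Q=V_0-4|Q|_1\sum_{j=1}^3\Big(1-\frac{\ell_j}\gamma\Big)_+ .
$$
Then $V\le H+\varepsilon$ everywhere, and $V\ge H-\varepsilon$ outside the sets $\{\ell_j\le\gamma\}$. Consequently
$$
\{H=0\}\subset\{V\le\varepsilon\}\qquad\text{and}\qquad\{V<3\varepsilon\}\subset\{H<\theta\}.\tag{3}
$$

Let $B_j$ be the box defined by
$$
u_j\le\gamma/6,\qquad u_i\ge1-\gamma/6\ \ (i>j),\qquad v_j\ge3/4,\qquad v_i\le\gamma/48\ \ (i\ne j).
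$$
Its volume is a positive constant. On $B_j$ we have $\ell_j\le\gamma/2$, and always $\ell_i\le3$. So the sum in the definition of $\tilde Q$ is at most $-3/8+1/8$, and $\tilde Q\le0$ on $B_j$. The projection of $B_j$ to the variables $w$ is a box that contains $F_j$.

*Step 3: connectivity.* The function $\tilde Q$ is affine in $(y,v)$. The projection from $\{\tilde Q\le\varepsilon\}$ onto $\{V\le\varepsilon\}$ is therefore a continuous surjection of compact sets with convex fibres, so it induces a bijection of components.

By Lemma 3 and the first inclusion in (3), two boxes $B_i,B_j$ lie in the same component of $\{\tilde Q\le\varepsilon\}$ when their marked vertices are connected in $G$. When they are not, the second inclusion and the local constancy of $\Lambda$ show that the boxes lie in different components of $\{\tilde Q<3\varepsilon\}$.

*Step 4: the density.* Let $M'$ be an absolute upper bound on $|\tilde Q|_1$, and put
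$$
p=1-\frac{\tilde Q-\int\tilde Q}{4M'},\qquad\delta=\frac\varepsilon{2M'} .
$$
Then $p$ is a quadratic density with $1/2\le p\le3/2$ and $|p|_1\le3/2$. By (1), $p\in\mathcal S_d(12)$.

By Step 3, the box $B_2$ lies with $B_3$ in a connected set that is $\delta$-separated from $B_1$ if $\phi$ is true. If $\phi$ is false, the same holds with $B_1$ and $B_3$ exchanged. Each box has probability bounded below by a constant, so Lemma 2 shows that an accurate tree decides $\phi$. ∎

**Proof of Proposition 2.** The deleted Legendre coefficients of $p$ are zero, so the proof of Proposition 1 applies unchanged. Write $\hat p(x)=\sum_i\hat f_i(x_i)$, and fix one of the $O(L/\varepsilon)$ relevant levels $\lambda$. We use a greedy argument in the spirit of cumulative-cost scheduling (Abdel-Wahab and Kameda, 1978).

A step between adjacent grid points can be made one coordinate at a time without going below the smaller endpoint value: first change the coordinates that increase $\hat p$, then the others. It therefore suffices to consider single-coordinate steps.

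For a grid point $x$ with $\hat p(x)\ge\lambda$, let $I_i(x)$ be the largest grid interval around $x_i$ on which
$$
\hat f_i\ge\hat f_i(x_i)-\big(\hat p(x)-\lambda\big).
$$
If $\hat f_i$ exceeds $\hat f_i(x_i)$ somewhere in $I_i(x)$, move $x_i$ there. This move stays in the component of $x$. Each move strictly increases one $\hat f_i$, so after $O(dL/\varepsilon)$ moves we reach a *terminal* point, where no move is possible.

Let $x$ be terminal. Its component is contained in the box $\prod_iI_i(x)$. Indeed, suppose that a step leaves the box in coordinate $i$ and arrives at $y$. Then $\hat f_i(y_i)<\hat f_i(x_i)-(\hat p(x)-\lambda)$, while $\hat f_j(y_j)\le\hat f_j(x_j)$ for $j\ne i$. Hence $\hat p(y)<\lambda$.

Thus two terminal points $x,x'$ in the same component lie in each other's boxes. Conversely, if they lie in each other's boxes, then $\hat f_i(x_i)=\hat f_i(x_i')$ for every $i$. We can then move from $x$ to $x'$ one coordinate at a time within $\{\hat p\ge\lambda\}$.

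Running the greedy procedure from each rounded observation and comparing the terminal boxes therefore computes Step 3 of Algorithm 1 in polynomial time. ∎
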